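\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Capq}{\mathrm{Cap}^{\Sigma}_{\frac{2-q}{q},q'}}
\newcommand{\ow}{\overline w}
\newcommand{\uw}{\underline w}
\newcommand{\Proof}{\noindent{\it Proof.} }
\newcommand{\Step}[1]{\smallskip\noindent{\it #1.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{\bf The boundary trace problem for the Chipot--Weissler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it 2020 Mathematics Subject Classification:} 35J62, 35J67, 35J75, 31C15.\smallskip

\noindent{\it Keywords:} Elliptic equations, boundary trace, boundary singularities, eikonal equation, Bessel capacities, supersolutions, subsolutions.

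\begin{abstract}
We consider positive solutions of $-\Delta u+m|\nabla u|^q-u^p=0$ in bounded smooth domains of $\R^N$, where $m>0$, $p>1$ and $q>\frac{2p}{p+1}$. Bidaut-V\'eron and V\'eron asked whether all of them have a boundary trace. We prove that this is so if and only if $q\ge\frac{N-1}{N}p$. Below this value we construct a solution with integrable boundary values whose integrals over parallel surfaces oscillate between a finite number and infinity. In the whole range, the truncation of $u$ at the level $\dist(x,\partial\Omega)^{-2/(p-1)}$ does have a trace, and we bound the dimension of the set where the trace of $u$ itself can fail. For $q<2$ we also characterize the removable boundary sets and classify the isolated boundary singularities.
\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with the boundary values of the positive solutions $u\in C^2(\Omega)$ of
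\begin{equation}\label{E}
-\Delta u+m|\nabla u|^q-u^p=0\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^N$, $N\ge2$, is a bounded smooth domain. No condition is imposed on the growth of $u$. We assume throughout that
\begin{equation}\label{H}
m>0,\qquad p>1,\qquad q>\frac{2p}{p+1}.
\end{equation}

Any two of the three terms of \eqref{E} can balance each other. This gives the Lane--Emden equation $-\Delta u=u^p$, the viscous Hamilton--Jacobi equation $\Delta u=m|\nabla u|^q$ and the eikonal equation $m|\nabla u|^q=u^p$. Their respective scaling exponents are
\begin{equation}\label{exp}
\alpha=\frac2{p-1},\qquad \beta=\frac{2-q}{q-1}\ \ (q<2),\qquad \gamma=\frac q{p-q}\ \ (q<p),
\end{equation}
and \eqref{H} implies $\beta<\alpha<\gamma$. Equation \eqref{E} goes back to Chipot and Weissler \cite{CW}, and its radial ground states were analysed by Serrin and Zou \cite{SZ}. Interior estimates and interior singularities are treated in \cite{BGV}, \cite{BV2}; the second of these papers shows the role of the eikonal equation under \eqref{H}. The study of the boundary behaviour was started by Bidaut-V\'eron and V\'eron \cite{BV1}.

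The basic object in such a study is the boundary trace. It was developed for semilinear equations with absorption by Le Gall \cite{LG}, Dynkin and Kuznetsov \cite{DK}, and Marcus and V\'eron \cite{MV1}. Put $\Sigma=\partial\Omega$ and $\rho(x)=\dist(x,\Sigma)$. For $y\in\Sigma$ and small $t>0$ we write $v(y,t)=v(y-t\mathbf n(y))$, where $\mathbf n$ is the outward unit normal.

\begin{definition}
Let $v\ge0$ be continuous in $\Omega$. A point $z\in\Sigma$ is {\rm regular} for $v$ if there exist a relatively open neighbourhood $O$ of $z$ and a Radon measure $\mu$ on $O$ such that
$$\lim_{t\to0}\int_\Sigma v(y,t)\zeta(y)\,dS=\int\zeta\,d\mu\qquad\text{for all }\zeta\in C_c(O).$$
It is {\rm singular} if $\int_Ov(y,t)\,dS\to\infty$ as $t\to0$, for every relatively open neighbourhood $O$ of $z$. We say that $v$ has the {\rm boundary trace} $(\mathcal S,\mu)$ if $\Sigma$ is the union of the singular set $\mathcal S$ and the regular set $\mathcal R$, and $\mu$ is the limit measure on $\mathcal R$.
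\end{definition}

It is shown in \cite{BV1} that for $q<\frac{2p}{p+1}$ all positive solutions of \eqref{E} have a trace, which is a bounded measure. Under \eqref{H} the trace is obtained there when $\rho u^p$ or $\rho|\nabla u|^q$ is integrable, and the case of an arbitrary positive solution is posed as an open problem at the end of the introduction. Our main result solves this problem. The answer involves a new critical exponent.

\begin{theorem}\label{main}
Assume \eqref{H}.\smallskip

\noindent 1- If $q\ge\frac{N-1}Np$, every positive solution of \eqref{E} in a bounded smooth domain has a boundary trace.\smallskip

\noindent 2- If $q<\frac{N-1}Np$, there exist a bounded smooth convex domain $\Omega$, flat near $0\in\Sigma$, and a positive solution $u\in C(\overline\Omega\setminus\{0\})$ of \eqref{E} such that
\begin{equation}\label{osc}
\liminf_{t\to0}\int_Ou(y,t)\,dS=\int_Ou(y,0)\,dS<\infty,\qquad \limsup_{t\to0}\int_Ou(y,t)\,dS=\infty
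\end{equation}
for every small disc $O\subset\Sigma$ centred at $0$. In particular $u$ has no boundary trace.
\end{theorem}

The line $q=\frac{N-1}Np$ meets the curve $q=\frac{2p}{p+1}$ at the point $(p_c,q_c)=(\frac{N+1}{N-1},\frac{N+1}N)$ formed by the two critical exponents of \cite{BV1}. Hence the second case occurs for an interval of values of $q$ whenever $p>p_c$.

The solution in the second assertion has very high ridges on small discs parallel to the boundary. The next result shows that a trace is always recovered when the high values are cut off.

\begin{theorem}\label{trunc}
Assume \eqref{H} and let $u$ be a positive solution of \eqref{E}. Then $u^*=\min\{u,\rho^{-\alpha}\}$ has a boundary trace $(\mathcal S,\mu)$. The points of $\mathcal S$ are singular for $u$. There is a relatively closed subset $\mathcal F$ of $\mathcal R=\Sigma\setminus\mathcal S$ such that $\mu(\mathcal F)=0$ and the points of $\mathcal R\setminus\mathcal F$ are regular for $u$, with limit measure $\mu$. If $q\ge\frac{N-1}Np$, then $\mathcal F$ is empty. Otherwise its Hausdorff measure of dimension $N-1-\gamma$ is zero.
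\end{theorem}

The proof rests on a splitting of the boundary. Away from a closed set $E$ there holds $u\le C\rho^{-\beta}$ locally, and the source is a small perturbation. Near $E$ the eikonal equation forces the boundary mass to be at least that of the density $c\dist(y,E)^{-\gamma}$, in an averaged sense. This density cannot be integrable if $\gamma\ge N-1$, that is, if $q\ge\frac{N-1}Np$.

The same splitting describes the boundary singularities. A compact set $K\subset\Sigma$ is called {\it removable} if every positive solution $u\in C(\overline\Omega\setminus K)$ of \eqref{E} which vanishes on $\Sigma\setminus K$ belongs to $C^2(\overline\Omega)$ and vanishes on $\Sigma$. We set $q'=\frac q{q-1}$ and denote by $\mathrm{Cap}^\Sigma_{a,b}$ the Bessel capacities on $\Sigma$.

\begin{theorem}\label{remov}
Assume \eqref{H} and $q<2$. A compact set $K\subset\Sigma$ is removable if and only if $\Capq(K)=0$.
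\end{theorem}

Thus $p$ and $m$ play no role. For the equation without source, Nguyen Phuoc and V\'eron \cite{NV} constructed the trace and proved that sets of zero capacity are removable for moderate and $\sigma$-moderate solutions. They also proved that, for $1<q<q_c$, there is a unique positive function $\chi$ on the half sphere $S^{N-1}_+$, vanishing on its boundary, such that $|x|^{-\beta}\chi(x/|x|)$ solves $\Delta v=m|\nabla v|^q$ in $\R^N_+$. In \cite{BV1} the isolated boundary singularities of \eqref{E} are classified for $q<\frac{2p}{p+1}$ and $p<\frac{N+2}{N-2}$, and examples are given under \eqref{H}. We obtain the following classification, in which $p$ has no upper bound.

\begin{theorem}\label{isol}
Assume \eqref{H}, $q<2$, $0\in\Sigma$ and $\mathbf n(0)=-\mathbf e_N$. There exist $C,r_0>0$ such that every positive solution $u\in C(\overline\Omega\setminus\{0\})$ of \eqref{E} vanishing on $\Sigma\setminus\{0\}$ satisfies
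\begin{equation}\label{univ}
\frac{u(x)}{\rho(x)}+|\nabla u(x)|\le C|x|^{-\beta-1}\qquad\text{in }\Omega\cap B_{r_0}.
\end{equation}
Either $u\in C^2(\overline\Omega)$, or $q<q_c$ and one of the following holds.\smallskip

\noindent 1- There is $k>0$ such that $u(x)/P_\Omega(x,0)\to k$ as $x\to0$, where $P_\Omega$ is the Poisson kernel.\smallskip

\noindent 2- $r^\beta u(rs)\to\chi(s)$ as $r\to0$, locally uniformly for $s\in S^{N-1}_+$.
\end{theorem}

Section 2 contains the a priori estimates. Theorem \ref{trunc} and the first assertion of Theorem \ref{main} are proved in Section 3, the second assertion in Section 4, and the last two theorems in Section 5.

\section{A priori estimates}

In Sections 2 and 3, $u$ is a positive solution of \eqref{E}. We complete \eqref{exp} by setting $\beta=\alpha/2$ if $q\ge2$, and $\gamma=\alpha+N$ if $q\ge p$. Then in all cases
\begin{equation}\label{order}
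0<\beta<\alpha<\gamma,\qquad q'\le\beta+2,\qquad \frac pq\le1+\frac1\gamma,
\end{equation}
and $\gamma\ge N-1$ if and only if $q\ge\frac{N-1}Np$. We fix $\epsilon\in(0,1)$ such that $\beta(p-1)\le2-\epsilon$, and we write $D_r(y)=\Sigma\cap B_r(y)$. In these two sections $c$ and $C$ depend only on $N,p,q,m,\Omega$.

We use the following classical facts, to which we refer as the {\it standard estimates} (see \cite[Chapter 4]{LU}, \cite{GT}). A strong solution of $|\Delta v|\le A(1+|\nabla v|^2)$ with $|v|\le A$ satisfies interior $C^{1,1/2}$ estimates depending only on $A$ and the geometry. They hold up to a smooth part of the boundary on which $v$ takes $C^2$ data continuously. Under an exterior cone condition, the modulus of continuity of $v$ at the boundary is controlled by that of its boundary values.

\subsection{The gradient estimate}

We combine the Bernstein and Keller--Osserman methods, as in \cite{Li}, \cite{BGV}, \cite{BV2}. It is important below that the bound involves $u$ at the same point and not its supremum over a ball.

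\begin{lemma}
There holds
\begin{equation}\label{grad}
|\nabla u|\le C_0\big(u^{1+\frac1\gamma}+\rho^{-1-\beta}\big)\qquad\text{in }\{\rho\le1\}.
\end{equation}
\end{lemma}

\Proof Put $z=|\nabla u|^2$, $s=2p/q$ and $W=z-A(1+u)^s$, where $mA^{q/2}=2$. In $\{W>0\}$ the function $u$ is smooth, $z>A$ and $\Delta u\ge\frac m2z^{q/2}$. For $\mathcal L=-\Delta+mqz^{\frac q2-1}\nabla u\cdot\nabla$ we have
$$\mathcal Lz=-2|D^2u|^2+2pu^{p-1}z,\qquad \mathcal Lu=u^p+m(q-1)z^{q/2}\ge0.$$
Hence, in $\{W>0\}$,
$$\mathcal LW\le-\frac{m^2}{2N}z^q+2pu^{p-1}z+C(1+u)^{s-2}z\le-\frac{m^2}{2N}z^q+C\big(z^{1+\frac{p-1}s}+z^{2-\frac2s}+z\big).$$
By \eqref{H} the last three exponents are smaller than $q$. Young's inequality and $z\ge W$ give
\begin{equation}\label{bern}
-\Delta W+cW^q\le C\big(1+|\nabla W|^{\frac{2q}{q+1}}\big)\qquad\text{in }\{W>0\}.
\end{equation}
Let $\rho(x_0)=2R\le1$ and $Y=A'\delta^{-2/(q-1)}$, where $\delta=(R^2-|x-x_0|^2)/R\le1$. In $B_R(x_0)$,
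$$\Delta Y\le CA'\delta^{-2q'},\qquad |\nabla Y|^{\frac{2q}{q+1}}\le C(A')^{\frac{2q}{q+1}}\delta^{-2q'},\qquad Y^q=(A')^q\delta^{-2q'}.$$
For $A'$ large, $Y$ satisfies the strict inequality opposite to \eqref{bern}. So $W-Y$ has no positive maximum, and $W(x_0)\le A'R^{-2/(q-1)}$. With \eqref{order} this yields \eqref{grad}.\qed

\subsection{The transition height}

We shall choose in this order a small constant $c_0$, a large constant $\kappa$ and a small constant $\delta_0$, all independent of $u$. In the rest of this section $c$ and $C$ do not depend on these choices. We put $\theta=2^{-1/\beta}$.

\begin{lemma}\label{height}
There is a continuous function $h:\Sigma\to[0,\delta_0]$ such that
\begin{equation}\label{defh}
u(y,t)<\kappa t^{-\beta}\ \text{ if }0<t<h(y),\qquad u(y,t)>\kappa t^{-\beta}\ \text{ if }h(y)<t\le\delta_0.
\end{equation}
If $0<h(z)<\delta_0$, set $M(z)=\kappa h(z)^{-\beta}$ and $R(z)=c_0M(z)^{-1/\gamma}$. Then $R(z)\ge4h(z)/\theta$, and for $y\in D_{R(z)}(z)$,
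\begin{equation}\label{plateau}
\tfrac12M(z)\le u(y,t)\le2M(z)\qquad\text{if }\ \theta h(z)\le t\le R(z),
\end{equation}
\begin{equation}\label{slow}
\theta h(z)\le h(y)\le\theta^{-1}h(z).
\end{equation}
\end{lemma}

\Proof We require $\beta\kappa>2C_0$ and
\begin{equation}\label{small}
\kappa^{1+\frac1\gamma}\delta_0^{1-\frac\beta\gamma}\le1.
\end{equation}
At a point where $u=\kappa t^{-\beta}$ and $t\le\delta_0$, \eqref{grad} gives $|u_t|\le2C_0t^{-1-\beta}$, so that $\partial_t(t^\beta u)>0$. Thus $t^\beta u(y,t)$ meets the level $\kappa$ at most once, and crosses it upwards. This defines $h$. The strict inequalities in \eqref{defh} persist for nearby $y$, so $h$ is continuous.

Write $h,M,R$ for the values at $z$. Since $R=c_0\kappa^{-1/\gamma}h^{\beta/\gamma}$ and $\beta<\gamma$, both $R$ and $h/R$ are as small as we wish if $\delta_0$ is small. Go from $(z,h)$ to $(z,R)$ along the normal, then to $(y,R)$ inside $\{\rho=R\}$, then to $(y,t)$ along the normal. This path has length at most $CR$, and the integral of $\rho^{-1-\beta}$ along it is at most $Ch^{-\beta}$. At its origin $u=M$. As long as $u\le2M$ on the path, \eqref{grad} implies
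$$|u-M|\le C\big(RM^{1+\frac1\gamma}+h^{-\beta}\big)=C(c_0+\kappa^{-1})M<\tfrac12M.$$
This proves \eqref{plateau}. In particular $u(y,\theta h)\le\kappa(\theta h)^{-\beta}$ and $u(y,h/\theta)\ge\kappa(h/\theta)^{-\beta}$, which gives \eqref{slow}.\qed

We call the closed set $E=\{y\in\Sigma:h(y)=0\}$ the {\it eikonal set} of $u$.

\subsection{Integrals over parallel surfaces}

For $\eta\in C^1(\Sigma)$ with $0\le\eta\le1$ we set
$$I_\eta(t)=\int_\Sigma u(y,t)\eta^{q'}(y)\,dS.$$
Below the transition height these functions are almost convex.

\begin{lemma}\label{convex}
Let $s\le\delta_0$ and assume $u\le2\kappa t^{-\beta}$ on $\operatorname{supp}\eta\times(0,s]$. Then $I_\eta(0+)$ exists in $[0,\infty]$, and for $0<t\le s$,
\begin{equation}\label{conv}
I_\eta(t)\le2I_\eta(0+)+4t|I_\eta'(s)|+Cts\int_\Sigma(\eta+|\nabla\eta|)^{q'}dS.
\end{equation}
\end{lemma}

\Proof The difference $\Delta u-u_{tt}$ is the Laplace--Beltrami operator of $\{\rho=t\}$ applied to $u$, plus a bounded multiple of $u_t$. One tangential integration by parts and Young's inequality give
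$$I_\eta''\ge\int_\Sigma(m|\nabla u|^q-u^p)\eta^{q'}dS-C\int_\Sigma|\nabla u|\eta^{q'-1}(\eta+|\nabla\eta|)\,dS\ge-Bt^{\epsilon-2}I_\eta-f,$$
where $B=(2\kappa)^{p-1}$ and $f=C\int(\eta+|\nabla\eta|)^{q'}dS$. Thus $\tilde I=I_\eta+\frac12ft^2$ satisfies $\tilde I''\ge-Bt^{\epsilon-2}\tilde I$. Let $\psi=1+\frac{2B}{\epsilon(1-\epsilon)}t^\epsilon$. For $\delta_0$ small, $1\le\psi\le2$ and $\psi''\le-Bt^{\epsilon-2}\psi$. Therefore $\psi^2(\tilde I/\psi)'=\tilde I'\psi-\tilde I\psi'$ is nondecreasing. It follows that $\tilde I/\psi$ is monotone near $0$, and that $(\tilde I/\psi)'\le2|\tilde I'(s)|$ on $(0,s]$. Integration gives \eqref{conv}.\qed

The next lemma shows that the plateau \eqref{plateau} leaves its mass on the boundary.

\begin{lemma}\label{mass}
Let $0<h(z)<\delta_0$ and $h(z)\le r\le R(z)$. Let $\eta\in C^1_c(D_r(z))$ satisfy $0\le\eta\le1$, $\eta=1$ on $D_{r/2}(z)$ and $|\nabla\eta|\le4/r$. Then
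\begin{equation}\label{massi}
cM(z)r^{N-1}\le\sup_{0<t\le h(z)}I_\eta(t)\le4I_\eta(0+).
\end{equation}
\end{lemma}

\Proof Write $h=h(z)$ and $M=M(z)$. By \eqref{plateau}, $I_\eta(h)\ge cMr^{N-1}$. By \eqref{defh}--\eqref{slow}, Lemma \ref{convex} applies with $s=h$. Using \eqref{grad}, \eqref{small} and \eqref{order}, we bound the sum of the last two terms of \eqref{conv} by
$$Cr^{N-1}\big(hM^{1+\frac1\gamma}+h^{-\beta}+h^{2-q'}\big)\le Cr^{N-1}h^{-\beta}=\frac C\kappa Mr^{N-1}.$$
For $\kappa$ large this is at most $\frac12I_\eta(h)$, and \eqref{massi} follows.\qed

The constants $c_0,\kappa,\delta_0$ are now fixed.

\section{The boundary trace}

\subsection{The trace outside the eikonal set}

\begin{proposition}\label{outside}
Every point of $\Sigma\setminus E$ is regular or singular for $u$. It is of the same type for $u^*$, with the same limit measure.
\end{proposition}

\Proof Let $z\notin E$. On a neighbourhood $O$ of $z$ the function $h$ has a positive lower bound. Hence $u\le\kappa t^{-\beta}$ and $u^*=u$ on $O\times(0,s]$ for some $s>0$. By Lemma \ref{convex}, $I_\eta(0+)$ exists for all $\eta\in C^1_c(O)$ with $0\le\eta\le1$. If it is infinite whenever $\eta(z)>0$, then $z$ is singular. Otherwise $u(\cdot,t)$ stays bounded in $L^1(O')$ for a smaller neighbourhood $O'$. Every function in $C_c(O')$ is a uniform limit of linear combinations of functions $\eta^{q'}$ supported in $O'$. So $u(\cdot,t)$ converges to a measure on $O'$, and $z$ is regular.\qed

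\subsection{The trace on the eikonal set}

\noindent{\it Proof of Theorem \ref{trunc}.} Let $z\in E$ be a point which is not singular for $u^*$. There is a disc $O=D_{3a}(z)$ on which $h<\delta_0$ and such that
$$\liminf_{t\to0}\int_Ou^*(y,t)\,dS<\infty.$$
By \eqref{defh}, $u^*(\cdot,t)\to\infty$ uniformly on $E$. Hence the surface measure $|E\cap O|$ is zero. By Proposition \ref{outside}, all points of $O\setminus E$ are regular, and the limit measure satisfies $\mu(O\setminus E)<\infty$. For $0<s<a$ put
$$V_s=\{y\in D_a(z):0<\dist(y,E)<s\},\qquad O_s=\{y\in O:0<\dist(y,E)<2s\}.$$
Then $\mu(O_s)\to0$ as $s\to0$.

\Step{Step 1: a covering}
For $y\in V_s$, \eqref{slow} gives $R(y)\le\dist(y,E)<s$. By Vitali's lemma there are points $y_j\in V_s$ such that, with $R_j=R(y_j)$, the balls $B_{R_j/10}(y_j)$ are disjoint and the discs $D_j'=D_{R_j/2}(y_j)$ cover $V_s$. The discs $D_j=D_{R_j}(y_j)$ lie in $O_s$. By \eqref{slow}, those which contain a given point have comparable radii. Their overlap is therefore bounded, and
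\begin{equation}\label{overlap}
\sum_j\mu(D_j)\le C\mu(O_s).
\end{equation}
By Lemma \ref{mass} with $r=R_j$, and since $M(y_j)=c_0^\gamma R_j^{-\gamma}$,
\begin{equation}\label{lower}
R_j^{N-1-\gamma}\le C\mu(D_j).
\end{equation}

\Step{Step 2: $z$ is regular for $u^*$}
We claim that $\int_{D_j'}u^*(y,t)\,dS\le C\mu(D_j)$ for all $t\le\delta_0$. If $t\le h(y_j)$, this is the second inequality in \eqref{massi}. If $h(y_j)\le t\le R_j$, then $u^*\le CR_j^{-\gamma}$ on $D_j$ by \eqref{plateau}. If $t\ge R_j$, then $u^*\le t^{-\alpha}\le R_j^{-\gamma}$. In the last two cases the claim follows from \eqref{lower}. Summing over $j$, we get
$$\sup_{0<t\le\delta_0}\int_{V_s}u^*(y,t)\,dS\le C\mu(O_s)\longrightarrow0\qquad\text{as }s\to0.$$
Since $|E\cap O|=0$, it follows that $u^*(\cdot,t)$ converges on $D_a(z)$ to the measure $\mu$, extended by zero on $E$. Thus $u^*$ has a boundary trace.

\Step{Step 3: the exceptional set}
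Put $\mathcal F=E\cap\mathcal R$. Then $\mu(\mathcal F)=0$. The assertions on $\mathcal R\setminus\mathcal F$ and on $\mathcal S$ follow from Proposition \ref{outside} and from $u\ge u^*$. If $z\in\mathcal F$, then \eqref{overlap} and \eqref{lower} give
$$|V_s|\le C\sum_jR_j^{N-1}\le Cs^\gamma\mu(O_s)=o(s^\gamma).$$
Take a maximal $2s$-separated subset of $E\cap D_{a/2}(z)$, with $s<a/2$, and let $n_s\ge1$ be its cardinality. The discs of radius $s$ around its points are disjoint and lie in $V_s$ up to a null set. Hence $n_ss^{N-1-\gamma}\to0$. This is impossible if $\gamma\ge N-1$, so $\mathcal F=\emptyset$ in that case. If $\gamma<N-1$, it shows that $\mathcal H^{N-1-\gamma}(E\cap D_{a/2}(z))=0$.\qed

The first assertion of Theorem \ref{main} is the case $\mathcal F=\emptyset$.

\section{Solutions without boundary trace}

In this section $\frac{2p}{p+1}<q<\frac{N-1}Np$, so that $\alpha<\gamma<N-1$. We set
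$$\sigma=\gamma(p-1)-2=(\gamma+1)(q-1)-1>0.$$
We write $x=(x',t)$ and $r=|x'|$, and denote by $\nabla'$, $\Delta'$ the derivatives in $x'$. We look for a solution comparable to $w^{-\gamma}$, where $w$ is close to $|t-r^k|$ above a sequence of small discs. The surface $t=r^k$ has to be located with high precision. This cannot be expected for data prescribed in advance, so the data on the upper part of the boundary will be left free.

We fix an even integer $k$, numbers $\tau,\nu$ and an integer $n$ such that
\begin{equation}\label{param}
\begin{gathered}
k>\max\Big\{5+4\sigma,\frac{2(N-1)}\gamma\Big\},\qquad 0<\tau<\min\{\sigma,\tfrac12\},\\
0<\nu<1,\qquad (1+\nu)\gamma<N-1,\qquad n\ge\max\Big\{\frac{4k}\sigma,\frac k\nu\Big\}.
\end{gathered}
\end{equation}
The size $T$ of the domain is chosen last. The constants $c,C$ do not depend on it.

\subsection{Change of unknown}

\begin{lemma}\label{ode}
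The equation $-U''+m|U'|^q=U^p$ has a solution with $U'<0$ on some interval $(0,T_0]$ such that, with $a=m|U'|^{q-1}$ and $b=U''/|U'|$,
$$U\asymp t^{-\gamma},\qquad a\asymp t^{-1-\sigma},\qquad b=o(a),\qquad |a'|+|b'|=o(a^2)\qquad\text{as }t\to0.$$
\end{lemma}

\Proof Setting $U'=-V(U)$ leads to $VV'=mV^q-s^p$. Let $V_-=(s^p/m)^{1/q}$ and $V_+=(1+s^{-\iota})V_-$, where $0<\iota<p+1-\frac{2p}q$. On the graph of $V_-$ the slope of a solution is $0<V_-'$. On the graph of $V_+$ it is at least $cs^{p-\iota-p/q}$, which exceeds $V_+'$ for $s\ge s_0$ large. So the region between the two graphs is invariant for decreasing $s$. Solving backwards from $(j,V_-(j))$ and letting $j\to\infty$ along a subsequence, we obtain a solution with $V_-\le V\le V_+$ on $[s_0,\infty)$.

Define $U$ by $t=\int_U^\infty ds/V(s)$. The first two estimates follow, and $b/a=1-U^p/(m|U'|^q)\to0$. Finally $a'=-(q-1)ab$ and $b'=a'+pU^{p-1}-b(a-b)$, while $U^{p-1}\asymp t^{-2-\sigma}=o(a^2)$.\qed

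Let $\Phi$ be a positive continuous function on $[0,\infty)$, smooth on $(0,\infty)$, equal to $\frac{z^{q/2}-1}{z-1}$ on $[0,9]$ and constant on $[10,\infty)$. Put $\Lambda(s,z)=a(s)\Phi(z)-b(s)$. After reducing $T_0$ we have $T_0<1$ and
\begin{equation}\label{Lam}
c_1s^{-1-\sigma}\le\Lambda(s,z)\le c_2s^{-1-\sigma}\qquad\text{for }0<s\le T_0,\ z\ge0.
\end{equation}
A direct computation shows that $u=U(w)$ solves \eqref{E} if $0<w<T_0$, $|\nabla w|\le3$ and
\begin{equation}\label{Ew}
\mathcal E[w]:=\Delta w+\Lambda(w,|\nabla w|^2)\,(|\nabla w|^2-1)=0.
\end{equation}
The linearization at $w=t$ is
$$L=\Delta+\omega(t)\partial_t,\qquad \omega(t)=2\Lambda(t,1)\asymp t^{-1-\sigma}.$$
We write $\mathcal E[t+\phi]=L\phi+Q[\phi]$. By Lemma \ref{ode}, if $t\le T_0/2$, $|\phi|\le t/2$ and $|\nabla\phi|\le1/2$, then
\begin{equation}\label{Q}
|Q[\phi]|\le Ct^{-2-2\sigma}(|\phi|+|\nabla\phi|)^2.
\end{equation}

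\subsection{The linear problem}

Let $\Pi=\R^{N-1}\times(0,T_0)$ and $d=(r^2+t^{2+\sigma})^{1/2}$. We invert $L$ among functions which vanish to high order at the origin. As in the classical proofs of pointwise Schauder estimates, this is done by subtracting Taylor expansions from dyadic potentials.

\begin{lemma}\label{lin}
1- There is a solution of $LP=0$ in $\Pi$ with $|P|\le Cd^k$, and $|P-r^k|\le Cr^{k+\sigma}$ if $t\le4r\le4$.\smallskip

\noindent 2- Let $R_0=\frac12T_0^{1+\sigma/2}$. On the measurable functions $F$ which vanish for $d>R_0$ and satisfy $\|F\|:=\sup d^{-k-1/2}|F|<\infty$, there is a linear map $\mathbb K$ such that
$$L\mathbb K[F]=F,\qquad |\mathbb K[F]|\le C\|F\|d^{k+1/2}\qquad\text{in }\Pi.$$
\end{lemma}

\Proof We may assume $t\omega(t)\ge2$. Then $r^2-2N\ln t$ is a positive supersolution which tends to infinity as $t\to0$ or $r\to\infty$. So the maximum principle holds for bounded functions with no condition on $\{t=0\}$. Also $c\le Lt^{2+\sigma}\le C$. By exhaustion, for each bounded $f$ there is a unique bounded solution $\mathbb G[f]$ of $Lv=f$ in $\Pi$ vanishing on $\{t=T_0\}$, and $|\mathbb G[f]|\le C\sup|f|$.

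\Step{Step 1: polynomial solutions}
The function
$$J[f](t)=\int_0^t\!\int_0^sf(s')\exp\Big(-\int_{s'}^s\omega\Big)ds'\,ds$$
solves $y''+\omega y'=f$. Since $\omega\ge cs^{-1-\sigma}$ on $(0,s)$, we have $|J[f](t)|\le Ct^{2+\sigma}\sup_{(0,t)}|f|$. For a polynomial $\pi(x')$ of degree at most $k$ put
$$\widehat\pi=\sum_{j=0}^{k/2}(-1)^jJ^j[1](t)\,(\Delta')^j\pi(x').$$
Then $L\widehat\pi=0$, and $|\widehat\pi|\le Cd^l$ if $\pi$ is a monic monomial of degree $l$. The choice $\pi=r^k$ gives $P$.

\Step{Step 2: expansion of bounded solutions}
Let $Lv=0$ and $|v|\le1$ in $\{d<R\}$, where $R\le R_0$. We estimate the tangential derivatives by Brandt's reflection method \cite{Br}. Let $d(x_0)<R/8$ and $s=x_1-x_{0,1}$. In the set $\{|x'-x_0'|<R/2,\ s>0,\ t^{2+\sigma}<R^2/4\}$ we compare the part of $v$ which is odd in $s$ with
$$R^{-2}\big(4|x'-x_0'|^2+As(R-s)\big)+\xi(t^{2+\sigma}/R^2).$$
Here $\xi\ge0$ is smooth, $\xi=0$ on $[0,\frac1{64}]$ and $\xi(\frac14)=1$. This function is a supersolution for a large $A$ independent of $R$. Letting $s\to0$ gives $|\partial_1v(x_0)|\le C/R$. As $L$ commutes with $\nabla'$, iteration yields $|(\nabla')^lv|\le CR^{-l}$ in $\{d<cR\}$ for $l\le k+3$.

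The nonconstant solutions of $y''+\omega y'=0$ are unbounded near $0$. Hence $v$ has a limit at $t=0$ and
$$v(x',t)=v(x',0)-J[\Delta'v(x',\cdot)](t).$$
The same holds for its tangential derivatives. Apply this identity $\frac k2+1$ times, and let $\pi$ be the Taylor polynomial of degree $k$ of $v(\cdot,0)$ at $0$. We obtain
\begin{equation}\label{taylor}
|v-\widehat\pi|\le C(d/R)^{k+1}\ \text{ in }\{d<cR\},\qquad |\widehat\pi|\le C(1+d/R)^k\ \text{ in }\Pi.
\end{equation}

\Step{Step 3: summation}
Let $\varrho_i=2^{-i}R_0$ and $v_i=\mathbb G[F\mathbf 1_{\{\varrho_{i+1}<d\le\varrho_i\}}]$. Then $|v_i|\le C\|F\|\varrho_i^{k+1/2}$, and $Lv_i=0$ in $\{d<\varrho_{i+1}\}$. If $\pi_i$ is the corresponding Taylor polynomial, \eqref{taylor} gives
$$|v_i-\widehat\pi_i|\le C\|F\|\min\big\{d^{k+1}\varrho_i^{-1/2},\,d^k\varrho_i^{1/2}\big\}.$$
Thus $\mathbb K[F]=\sum_{i\ge0}(v_i-\widehat\pi_i)$ has the required properties.\qed

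\subsection{Supersolutions and subsolutions}

For $j\ge1$ let $r_j=100^{-j}$ and $y_j=r_j\mathbf e_1\in\R^{N-1}$. Let $Z_j\subset\R^{N-1}$ be the closed disc with centre $y_j$ and radius $R_j$, where
\begin{equation}\label{Rj}
R_j^{N-1}=r_j^{(k+\tau/2)\gamma}.
\end{equation}
By \eqref{param}, $R_j\le r_j^2$. Put $Z=\{0\}\cup\bigcup_jZ_j$, and let $H(x')$ be the power $1+\nu$ of the regularized distance to $Z$ (see \cite[Chapter VI]{St}). For $r\le1$, outside $Z$,
\begin{equation}\label{HH}
H\asymp\dist(x',Z)^{1+\nu},\qquad |\nabla H|\le Cr^\nu,\qquad |D^2H|\le C/H,
\end{equation}
and $H^n$ is of class $C^2$ everywhere. We work in
$$G=\{0<t<4r<4T\},\qquad G_0=G\cap\{t<r\},\qquad G_1=G\cap\{t>r\}.$$
With $\eta=r^{k+\tau-1}$ we define
$$A^\pm=t-r^k\pm\eta\,(5r-t),\qquad B^\pm=r^k-t+\eta\,(6r\pm t).$$
Then $\partial_tA^\pm=-\partial_tB^\pm=1\mp\eta$, and each of these four functions $f$ satisfies
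\begin{equation}\label{AB}
|\nabla'f|\le Cr^{k-1},\qquad |D^2f|\le Cr^{k-2}\qquad\text{in }G.
\end{equation}
Let $f_1=\max\{A^+,0\}$, $f_2=\max\{B^+,0\}$, $f_3=H$, and
$$\ow=(f_1^n+f_2^n+f_3^n)^{1/n},\qquad g(x')=\ow(x',0),\qquad \uw=\max\{A^-,\,B^-,\,g-2t\}.$$

We also need a version of \eqref{Ew} with frozen coefficients. Let $\Gamma=\{t\ge r,\ 0<|x|\le T/2\}$. Denote by $\mathcal X$ the set of pairs $(F,\lambda)\in C(\Gamma)\times C(G_0)$ such that
$$|F|\le d^{k+1},\qquad c_1\ow^{-1-\sigma}\le\lambda\le c_2\uw^{-1-\sigma}.$$
We extend $F$ by zero outside $\Gamma$ and put
$$\mathcal E_{F,\lambda}[v]=\begin{cases}\Delta v+\lambda\,(|\nabla v|^2-1)&\text{in }G_0,\\ \Delta v+\omega(t)(v_t-1)-F&\text{in }G_1.\end{cases}$$

\begin{lemma}\label{barr}
Let $T$ be small. Then $\frac12r^{k+\tau}\le\uw\le\ow\le Cr$ and $|\nabla\ow|\le1$ in $G$. Moreover
\begin{equation}\label{cone}
\uw=A^-,\qquad A^+\le\ow\le A^++Cr^k\qquad\text{if }t\ge r/2.
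\end{equation}
For every $(F,\lambda)\in\mathcal X$ we have $\mathcal E_{F,\lambda}[\ow]<0$, and each $f\in\{A^-,B^-,g-2t\}$ satisfies $\mathcal E_{F,\lambda}[f]>0$ where $f>0$.
\end{lemma}

\Proof We have $A^-+B^-=r^{k+\tau}$, $A^-\le A^+$, $B^-\le B^+$, $\ow\le Cr$ and $g\le Cr^{1+\nu}$. If $t\ge r/2$, then $B^\pm$ and $g-2t$ are negative, and $H/A^+\le Cr^\nu$. Since $n\nu\ge k$, this proves \eqref{cone}.

Put $s_i=f_i/\ow$ and
$$\Theta=1-\max\{s_1,s_2\}^n=\min\{s_1,s_2\}^n+s_3^n.$$
From $\nabla\ow=\sum s_i^{n-1}\nabla f_i$ we get
$$|\partial_t\ow|^2=(1-\eta)^2(s_1^{n-1}-s_2^{n-1})^2\le(1-\eta)(1-\Theta),\qquad |\nabla'\ow|^2\le Cr^{2k-2}+Cr^{2\nu}\Theta.$$
For $T$ small it follows that
\begin{equation}\label{gain}
1-|\nabla\ow|^2\ge\tfrac12(\eta+\Theta),\qquad 1-\partial_t\ow\ge\tfrac14(\eta+\Theta).
\end{equation}
In particular $|\ow-g|\le t$, and so $\uw\le\ow$. Next,
$$D^2\ow=\sum_is_i^{n-1}D^2f_i+\frac{n-1}{\ow}\sum_{i,j}\big(\delta_{ij}s_i^{n-2}-s_i^{n-1}s_j^{n-1}\big)\nabla f_i\otimes\nabla f_j.$$
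Two of the $s_i$ are at most $\Theta^{1/n}$, and the remaining one satisfies $1-s_i^n=\Theta$. So every coefficient in the double sum is $O(\Theta^{1-2/n})$. By \eqref{HH}, $s_3^{n-1}|D^2H|\le Cs_3^{n-2}/\ow$. Hence
\begin{equation}\label{hess}
|D^2\ow|\le Cr^{k-2}+C\Theta^{1-2/n}/\ow.
\end{equation}
Young's inequality gives $r^{\sigma/2}\Theta^{1-2/n}\le r^{n\sigma/4}+\Theta\le\eta+\Theta$. Therefore
$$\ow^{1+\sigma}\big(|\Delta\ow|+|F|\big)\le C\big(r^{\sigma-\tau}+r^{\sigma/2}\big)(\eta+\Theta).$$
We have $\lambda\ge c\ow^{-1-\sigma}$ in $G_0$ and $\omega\ge c\ow^{-1-\sigma}$ in $G_1$. Together with \eqref{gain}, this proves $\mathcal E_{F,\lambda}[\ow]<0$.

For $f=A^-$ in $G$, and for $f=B^-$ in $G_0$, \eqref{AB} gives
$$\mathcal E_{F,\lambda}[f]\ge cr^{-1-\sigma}\eta-Cr^{k-2}>0,$$
because $\tau<\sigma$. Where $g-2t>0$ we are in $G_0$ and $\ow\le2g$. There \eqref{hess} gives $\mathcal E_{F,\lambda}[g-2t]\ge cg^{-1-\sigma}-C/g>0$.\qed

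\subsection{The fixed point}

We join the linear problem in $\Gamma$ to the nonlinear problem in $G$ by a cut-off, in the manner of the gluing method of \cite{dPKW}. We write $B_R^+=B_R\cap\{t>0\}$.

\begin{proposition}\label{glue}
For $T$ small, \eqref{Ew} has a classical solution $w$ in $B^+_{T/2}$, continuous up to $\{t=0\}$, such that
\begin{equation}\label{wb}
w(x',0)=g(x'),\qquad \uw\le w\le\ow\ \text{ if }t\le2r,\qquad \tfrac12t\le w\le2t\ \text{ if }t\ge r.
\end{equation}
Moreover $|\nabla w|\le3$ in $B^+_{T/4}$.
\end{proposition}

\Proof Given $(F,\lambda)\in\mathcal X$, set $\varphi=-P+\mathbb K[F]$. By Lemma \ref{lin}, $|\varphi|\le Cd^k$ near the origin. Since $\tau<\min\{\sigma,\frac12\}$, we also have $|\varphi+r^k|\le r^{k+\tau}$ in $G$. Hence $A^-\le t+\varphi\le A^+$ in $G$.

\Step{Step 1: the frozen problem}
Let $\xi_0$ be a continuous function of $t/r$ with values in $[0,1]$, equal to $0$ for $t\le r/2$ and to $1$ for $t\ge r$. By \eqref{cone}, $v_0=\xi_0(t+\varphi)+(1-\xi_0)\ow$ lies between $\uw$ and $\ow$. We claim that
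\begin{equation}\label{frozen}
\mathcal E_{F,\lambda}[v]=0\ \text{ a.e. in }G,\qquad v=v_0\ \text{ on }\partial G
\end{equation}
has a unique strong solution $v\in C(\overline G)\cap C^1(G)$, and that $\uw\le v\le\ow$.

In $G\cap\{r>1/j\}$ the coefficients are bounded. Truncate $\mathcal E_{F,\lambda}[v]-\Delta v$ at a level which exceeds $j$ and the absolute values of this expression on the four barriers of Lemma \ref{barr}. The truncated problem with data $v_0$ has a solution by Schauder's theorem. Its difference with each barrier satisfies a strict linear differential inequality with bounded drift and no term of order zero, wherever the barrier is positive. By the strong maximum principle the solution is at most $\ow$. It is at least $\uw$ for the same reason, since at a positive maximum of the difference one of the three lower barriers equals $\uw>0$. The standard estimates allow us to let $j\to\infty$, and the barriers give continuity at $0$. Uniqueness also follows from the strong maximum principle.

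\Step{Step 2: estimates in $\Gamma$}
Interior estimates on balls of radius $ct^{1+\sigma}$ give $|\nabla\varphi|\le Cd^kt^{-1-\sigma}$ in $\Gamma$. In $G\cap\{t>r/2\}$ the function $\tilde v=v-t$ satisfies
$$|\tilde v|\le Cr^k,\qquad |\Delta\tilde v|\le Cr^{-1-\sigma}(|\nabla\tilde v|+|\nabla\tilde v|^2)+Cr^{k+1}.$$
We apply the standard estimates to $r^{-k}\tilde v$, with $r$ frozen, after rescaling balls of radius $cr^{1+\sigma}$. This gives $|\nabla\tilde v|\le Cr^{k-1-\sigma}$ in $\Gamma\cap\{t\le3r\}$.

The function $\psi=v-t-\varphi$ solves $L\psi=0$ in $G_1$. It vanishes on $\partial G_1\setminus\{t=r\}$, and $|\psi|\le1$. The function $Y=\exp(-(t-r)r^{-1-\tau})$ satisfies
$$LY\le\big(Cr^{-2-2\tau}-cr^{-2-\sigma-\tau}\big)Y<0\qquad\text{in }G_1.$$
Hence $|\psi|\le Y$. By interior estimates, $\psi$ and $\nabla\psi$ are $O(r^l)$ for every $l$ in $\Gamma\cap\{2r\le t\le3r\}$, uniformly with respect to $F$, $\lambda$ and $T$.

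Let $\xi$ be a smooth function of $t/r$, equal to $1$ for $t\le2r$ and to $0$ for $t\ge3r$. Put $\phi=\varphi+\xi\psi$. Since $d\le2t$ in $\Gamma$, we have there
\begin{equation}\label{phi}
|\phi|+|\nabla\phi|\le Cd^{k-1-\sigma}.
\end{equation}

\Step{Step 3: the fixed point}
Define
$$\widetilde F=-Q[\phi]-2\nabla\xi\cdot\nabla\psi-\psi L\xi\quad\text{in }\Gamma,\qquad \widetilde\lambda=\Lambda(v,|\nabla v|^2)\quad\text{in }G_0.$$
By \eqref{Q} and Step 2, $|\widetilde F|\le Cd^{2k-4-4\sigma}$. This is at most $d^{k+1}$ for $T$ small, because $k>5+4\sigma$. In view of \eqref{Lam}, $(\widetilde F,\widetilde\lambda)\in\mathcal X$.

The set $\mathcal X$ is nonempty, closed and convex for the topology of uniform convergence on compact subsets of $\Gamma$ and $G_0$. The image of the map $(F,\lambda)\mapsto(\widetilde F,\widetilde\lambda)$ is relatively compact, by the interior $C^{1,1/2}$ estimates. The map is also continuous. Indeed, since $|F|\le d^{k+1}$, convergence in $\mathcal X$ implies convergence in the norm of Lemma \ref{lin}. So $\varphi$ converges uniformly on $G$, and locally in $C^1$. The convergence of $v$ in $C^1_{loc}(G)$ then follows from the standard estimates and from uniqueness in \eqref{frozen}. The Schauder--Tychonoff theorem provides a fixed point.

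For this fixed point put $w=t+\varphi+\xi\psi$ in $B^+_{T/2}$. Where $t<r$ we have $w=v$, and $\mathcal E[w]=0$ because $\lambda=\widetilde\lambda$. Where $t>r$,
$$\mathcal E[w]=F+L(\xi\psi)+Q[\phi]=F-\widetilde F=0.$$
Thus $w$ is a strong solution, hence a classical one. The bounds \eqref{wb} follow from Step 1 and \eqref{phi}.

\Step{Step 4: the gradient bound}
Away from $0$, $w$ is $C^1$ up to $\{t=0\}$. Since $g-2t\le w\le g+t$ there and $|\nabla g|\le Cr^\nu$, the function $z=|\nabla w|^2$ is less than $5$ on $\{t=0\}$. Write \eqref{Ew} as $\Delta w=-\Psi(w,z)$. For $z>5$, Lemma \ref{ode} gives
$$\Psi\ge caz,\qquad |\Psi_z|\le Ca,\qquad |\Psi_w|\le o(a^2)z,$$
where $a=a(w)$. Hence, in $\{z>5\}$ and for $T$ small,
$$\tfrac12\Delta z=|D^2w|^2-\Psi_wz-\Psi_z\nabla w\cdot\nabla z\ge ca^2z^2-C\frac{|\nabla z|^2}z.$$
Let $x_0\in B^+_{T/4}$. In $B_{|x_0|/2}(x_0)\cap\{t>0\}$ we have $a\ge c|x_0|^{-1-\sigma}$. For a large fixed $l$, the function $\zeta=z^l$ therefore satisfies $\Delta\zeta\ge c|x_0|^{-2-2\sigma}\zeta^{1+1/l}$ where $z>5$. Compare it with $5^l$ plus the Keller--Osserman supersolution of this inequality in $B_{|x_0|/2}(x_0)$. We get $z(x_0)\le5+C|x_0|^{2\sigma}\le9$.\qed

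\subsection{Proof of the second assertion of Theorem \ref{main}}

Let $\Omega$ be a smooth convex domain with $B^+_{T/8}\subset\Omega\subset B^+_{T/5}$. By Proposition \ref{glue}, $u=U(w)\asymp w^{-\gamma}$ is a positive solution of \eqref{E}, continuous in $\overline\Omega\setminus\{0\}$. Let $O$ be a disc in $\{t=0\}$ with centre $0$ and radius less than $T/16$.

\Step{Step 1: the boundary values are integrable}
We have $g\ge\max\{r^k,H\}$. By \eqref{Rj}, the integral of $g^{-\gamma}$ over $\{|x'-y_j|\le2R_j\}$ is at most $CR_j^{N-1}r_j^{-k\gamma}=Cr_j^{\tau\gamma/2}$. On $\{2R_j<|x'-y_j|<r_j/2\}$ we have $g\ge c|x'-y_j|^{1+\nu}$, and the integral is at most $Cr_j^{N-1-(1+\nu)\gamma}$. Outside all these sets $g\ge cr^{1+\nu}$. By \eqref{param}, $g^{-\gamma}\in L^1(O)$.

\Step{Step 2: the upper limit}
Let $t=r_j^k$ with $j$ large, and $x'\in Z_j$. Then $H=0$ and $|t-r^k|\le Cr_j^{k+1}$, so that $w\le\ow\le Cr_j^{k+\tau}$. Therefore
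$$\int_Ou(x',r_j^k)\,dx'\ge cR_j^{N-1}r_j^{-(k+\tau)\gamma}=cr_j^{-\tau\gamma/2}\longrightarrow\infty.$$

\Step{Step 3: the lower limit}
Let $t=(r_j/10)^k$ with $j$ large. We claim that $w(x',t)\ge g(x')/9$ on $O$. By \eqref{wb}, $w\ge g-2t$ everywhere. If $r^k\le t/2$ or $r^k\ge2t$, then \eqref{wb} and the definitions of $A^-$ and $B^-$ give $w\ge t/4$. Hence $9w\ge2t+(g-2t)=g$. In the remaining case $r_j/20<r<r_j/5$, so $\dist(x',Z)\ge cr_j$. Then $g\ge cr_j^{1+\nu}\ge4t$, and $w\ge g/2$. This proves the claim.

By Step 1 and dominated convergence, $\int_Ou(x',t)\,dx'$ tends to $\int_Ou(x',0)\,dx'$ along this sequence. Fatou's lemma completes the proof of \eqref{osc}.\qed

\noindent{\it Remark.} The construction uses $\sigma>0$, and Section 2 uses $\beta<\gamma$. Neither applies on the curve $q=\frac{2p}{p+1}$, where the size of $m$ matters (see \cite{BV1} for small $m$).

\section{Boundary singularities}

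In this section $\frac{2p}{p+1}<q<2$, and we return to the notation of Section 2.

\subsection{Removability}

\begin{lemma}\label{zero}
Assume that $E$ has empty interior in $\Sigma$, and that all points of $\Sigma\setminus E$ are regular for $u$ with limit measure zero. Then $u\in C^2(\overline\Omega)$ and $u=0$ on $\Sigma$.
\end{lemma}

\Proof By Lemma \ref{mass}, $h$ takes only the values $0$ and $\delta_0$. So $E$ is open, hence empty, and $h\equiv\delta_0$. Thus $-\Delta u\le B\rho^{\epsilon-2}u$ near $\Sigma$, and \eqref{conv} with $\eta=1$ gives $\int_\Sigma u(y,t)\,dS=O(t)$.

Choose $\delta$ so small that $f:=(-\Delta-B\rho^{\epsilon-2})\rho^{1/2}>0$ in $\{\rho\le\delta\}$. Choose $A$ so large that $v=(u-A\rho^{1/2})_+$ vanishes near $\{\rho=\delta\}$. By Kato's inequality, $-\Delta v\le B\rho^{\epsilon-2}v$ in $\{\rho<\delta\}$. We test with $\rho^{1/2}\xi(\rho/s)$, where $\xi$ is a cut-off equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. This gives
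$$\int_{\{2s<\rho<\delta\}}vf\,dx\le Cs^{-3/2}\int_{\{s<\rho<2s\}}u\,dx=O(s^{1/2}).$$
Hence $v=0$. So $u$ vanishes continuously on $\Sigma$, and the standard estimates and Schauder theory conclude the proof.\qed

\noindent{\it Proof of Theorem \ref{remov}.} Assume first $\Capq(K)=0$. We use capacitary test functions, as in \cite{MV2}, \cite{NV}. The Besov space $B^{(2-q)/q}_{q',q'}(\Sigma)$ is the trace space of $W^{1,q'}(\Omega;\rho\,dx)$ (see \cite{Tr}), and its capacity has the same null sets as the Bessel capacity (see \cite[Section 4.4]{AH}). By extension and truncation we obtain Lipschitz functions $\xi_j$ on $\overline\Omega$ such that
$$0\le\xi_j\le1,\qquad \xi_j=0\text{ near }K,\qquad \xi_j\to1\text{ a.e.},\qquad \int_\Omega\rho|\nabla\xi_j|^{q'}dx\to0.$$
Let $u$ vanish continuously on $\Sigma\setminus K$. Then $u\in C^1(\overline\Omega\setminus K)$, and $E\subset K$ has empty interior. By Lemma \ref{zero} it suffices to show that the trace vanishes near each $z\in\Sigma\setminus E$.

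\Step{Step 1: an integral bound}
Put $\phi(t)=t-\frac{2B}\epsilon t^{1+\epsilon}$, and write $\phi$ also for $\phi(\rho)$. For $a$ small we have in $\Omega\cap B_{2a}(z)$
$$u\le\kappa\rho^{-\beta},\qquad \tfrac12\le\phi'\le1,\qquad -\Delta\phi\ge u^{p-1}\phi.$$
The field $X=\phi\nabla u-u\nabla\phi$ vanishes on $\Sigma\setminus K$ and satisfies $\operatorname{div}X\ge m\phi|\nabla u|^q$. Hence
\begin{equation}\label{X}
m\int_\Omega\phi|\nabla u|^q\zeta\,dx\le-\int_\Omega X\cdot\nabla\zeta\,dx
\end{equation}
for every Lipschitz $\zeta\ge0$ with compact support in $B_{2a}(z)\setminus K$. Let $\psi$ be the product of $\xi_j$ with a fixed cut-off supported in $B_{2a}(z)$ and equal to $1$ on $B_a(z)$. The integrals
$$\mathcal A=\int_\Omega\rho|\nabla u|^q\psi^{q'}dx,\qquad \mathcal B=\int_\Omega\rho^{1-q}u^q\psi^{q'}dx,\qquad \mathcal N=\int_\Omega\rho|\nabla\psi|^{q'}dx$$
are finite. From \eqref{X} with $\zeta=\psi^{q'}$ and H\"older's inequality,
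$$\mathcal A\le C(\mathcal A+\mathcal B)^{1/q}\mathcal N^{1/q'}.$$
Integrating by parts along the normals, and using $q<2$ and $\rho^{2-q}u^{q-1}\le C$, we also have
$$\mathcal B\le C\int_\Omega\rho^{2-q}|\nabla(u^q\psi^{q'})|\,dx\le C\mathcal B^{1/q'}\mathcal A^{1/q}+C\mathcal B^{1/q}\mathcal N^{1/q'}.$$
Thus $\mathcal B\le C(\mathcal A+\mathcal N)$, and then $\mathcal A+\mathcal B\le C\mathcal N$. By Fatou's lemma, $\rho^{1-q}|X|^q\in L^1(\Omega\cap B_a(z))$.

\Step{Step 2: the trace vanishes}
By Step 1, $\int_{\Omega\cap B_a(z)}|X||\nabla\xi_j|\,dx\to0$. Applying \eqref{X} to $\zeta\xi_j$, we deduce $\int_\Omega X\cdot\nabla\zeta\,dx\le0$ for all Lipschitz $\zeta\ge0$ supported in $B_a(z)$. Let $\zeta$ tend to $\eta^{q'}(y)\mathbf 1_{\{t<s\}}$, where $\eta$ is supported near $z$ and $s$ is small. We find that $Y(s)=\int_{\{\rho=s\}}u\eta^{q'}dS$ satisfies
$$\phi'(s)Y(s)-\phi(s)Y'(s)\le CsY(s)+o(1)\qquad\text{as }s\to0.$$
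The limit $Y(0+)=I_\eta(0+)$ exists by Lemma \ref{convex}. If it were positive or infinite, we would have $Y'\ge c/s$ near $0$, contrary to $Y\ge0$. So it is zero, and $K$ is removable.

\Step{Step 3: the converse}
If $\Capq(K)>0$, a capacitary measure gives a nonzero $\mu\ge0$ supported in $K$ such that $\mu(K')\le C\,\Capq(K')$ for all compact $K'$ (see \cite[Chapter 2]{AH}). For such a measure and $\frac{2p}{p+1}<q<2$, Corollaries 1.7 and 1.8 of \cite{BV1} provide a positive solution of \eqref{E} with boundary data $\varepsilon\mu$, for $\varepsilon$ small. It is constructed below a solution of $-\Delta w=w^p$ with the same data, and the latter can be taken below a multiple of the Poisson integral of $\mu$ (see \cite{BVi} for $p<p_c$ and \cite{BHNV} for $p\ge p_c$). It therefore vanishes continuously on $\Sigma\setminus K$, while its trace is not zero.\qed

\subsection{Isolated singularities}

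\noindent{\it Proof of Theorem \ref{isol}.}

\Step{Step 1: proof of \eqref{univ}}
Suppose $0<h(z)<\theta\delta_0$ for some $z$. By Lemma \ref{height}, $D_{R(z)}(z)$ contains a point $y$ with $|y|\ge R(z)/2>h(y)$ and $0<h(y)<\delta_0$. Lemma \ref{mass} at $y$, with $r=h(y)$, then contradicts the boundary condition. Since $E\subset\{0\}$ and $h$ is continuous, it follows that $h\ge\theta\delta_0$ on $\Sigma$. Hence $E=\emptyset$ and
\begin{equation}\label{KO}
u\le\kappa\rho^{-\beta}\qquad\text{in }\{\rho<\theta\delta_0\}.
\end{equation}
Let $y\in\Sigma\setminus\{0\}$ be close to $0$, $r=|y|/4$ and $x_0=y+r\mathbf n(y)$. Then $B_r(x_0)\cap\Omega=\emptyset$, and $u$ is bounded in $\Omega\cap B_{2r}(x_0)$. For $r<s\le2r$ the function $W_s=A(s-|x-x_0|)^{-\beta}$ satisfies in $\Omega\cap B_s(x_0)$
$$-\Delta W_s+m|\nabla W_s|^q-W_s^p\ge(s-|x-x_0|)^{-\beta-2}\big(m(A\beta)^q-A\beta(\beta+N)-A^pr^\epsilon\big)>0,$$
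provided $A$ is large and then $r$ is small. For $s$ close to $r$ we have $W_s>u$. As $s$ increases, a first contact is impossible on $\Sigma$, where $u=0$. It is impossible in $\Omega$ by the strict inequality. So $u<W_{2r}$, and $u(y,t)\le C|y|^{-\beta}$ for $t\le|y|/8$. Together with \eqref{KO}, this gives $u\le C|x|^{-\beta}$ near $0$. The functions $u_\ell(x)=\ell^\beta u(\ell x)$ solve
\begin{equation}\label{scal}
-\Delta u_\ell+m|\nabla u_\ell|^q=\ell^{2-\beta(p-1)}u_\ell^p,
\end{equation}
and the standard estimates yield \eqref{univ}.

If $q\ge q_c$, then $\frac{2-q}q\,q'\le N-1$, so points have zero capacity and Theorem \ref{remov} applies. Assume now $q<q_c$. By Proposition \ref{outside}, the origin is regular or singular.

\Step{Step 2: the origin is regular}
The trace is $k$ times the Dirac mass at $0$. If $k=0$, Lemma \ref{zero} applies. Let $k>0$; in this step the constants may depend on $u$. By \eqref{univ}, $u$ solves a linear equation with drift $O(|x|^{-1})$ and potential $u^{p-1}=O(|x|^{\epsilon-2})$. Since $\int_{\Omega\cap B_r}u\,dx\le Cr$, the local maximum principle and boundary estimates in dyadic annuli give $u/\rho+|\nabla u|\le C|x|^{-N}$.

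Because $Nq<N+1$, the functions $\ell^{N-1}u(\ell x)$ converge along subsequences $\ell\to0$ to a nonnegative harmonic function in $\R^N_+$ bounded by $Cx_N|x|^{-N}$. After flattening $\Sigma$, the convergence is $C^1$ up to the boundary away from $0$. The limit is $k'$ times the Poisson kernel of $\R^N_+$. Dominated convergence gives $\int_\Sigma u(y,\ell)\,dS\to k'$, so $k'=k$. This is the first alternative.

\Step{Step 3: the origin is singular}
Put $V=|x|^{-\beta}\chi(x/|x|)$. Proposition 5.3 of \cite{BV1} states that, for $q<q_c$, at a singular point $\liminf_{r\to0}r^\beta u(rs)\ge\chi(s)$ locally uniformly on $S^{N-1}_+$. By \eqref{univ}, \eqref{scal} and Hopf's lemma for $\chi$, every limit $v$ of $u_\ell$ as $\ell\to0$ solves $\Delta v=m|\nabla v|^q$ in $\R^N_+$ and satisfies $V\le v\le CV$.

Suppose $\lambda=\sup v/V>1$. After rescaling $v$ and passing to a further limit, we may assume that the continuous extension of $v/V$ attains the value $\lambda$ at a point of $\overline{S^{N-1}_+}$. But $\lambda V$ is a strict supersolution, which contradicts the strong maximum principle or Hopf's lemma. Hence $v=V$, and the second alternative holds.\qed

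\end{document}
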